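# Towards certified model selection for parton densities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We present a model selection strategy for neural network determinations of parton distribution functions (PDFs) which withholds no data and has finite-sample guarantees. For Gaussian data with known covariance, and for arbitrary training algorithms, we bound the difference in true $\chi^2$ between all replica ensembles that can be assembled from $M$ candidate fits per replica. One selection rule is then, with high probability, never worse than a given reference ensemble, such as the one chosen by $K$-folding, and it can be constrained not to reduce PDF uncertainties. A second rule comes within $O(\varphi\sqrt{\ln M}+\ln M)$ of the best ensemble, where $\varphi$ is the replica spread. This order is optimal. Under a tail condition, two fits per trial suffice for the hyperparameter scan, and one does not. In a solvable model the method strictly outperforms validation stopping. All results are analytical.

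## 1 Introduction

Predictions for hadron colliders depend on PDFs, which are inferred by regression from thousands of correlated measurements. When the regression model is a neural network, the result depends on the architecture, the optimizer and the stopping point. The way these are selected is therefore part of the determination.

Carrazza and Cruz-Martinez [1] automated this choice within the NNPDF approach by combining gradient descent with a hyperparameter scan. They found that correlations in the data let the scan overfit the validation loss, and they countered this with a test set of excluded datasets. NNPDF4.0 replaced the test set by $K$ folds [2]. Later work trains a full replica ensemble on every fold, and lets different replicas use different hyperparameters [3,4]. The algorithm of Ref. [4] is the present state of the art.

We address three issues that remain in this line of work. The first is that none of these procedures has a bound on how far the selected fit can be from the best one available. The second is that data are withheld twice, for the folds and for stopping. The third is cost, since each trial now requires $K$ ensembles of fits.

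In Section 2 we review the current methodology, introduce our figure of merit and prove the bound on which the paper rests. In Section 3 we derive the selection rules. In Section 4 we quantify the gain in a solvable model and show that the guarantees are of optimal order.

## 2 Methodology

### 2.1 The NNPDF methodology

Let $C$ be the covariance matrix of the $n$ data points, including all known correlations. We multiply data and predictions by $C^{-1/2}$, so that a $\chi^2$ is a squared Euclidean norm, not divided by $n$. The data and their $N$ Monte Carlo replicas are

$$
y=\mu+z,\qquad y_k=y+\epsilon_k,\qquad k=1,\dots,N. \tag{1}
$$

Here $\mu$ is the unknown true value, and $z,\epsilon_1,\dots,\epsilon_N$ are independent $\mathcal N(0,I_n)$ vectors.

A *candidate* is a complete prescription for fitting one replica, including a stopping rule or a stopping epoch. We fix a list of $M\ge2$ candidates. Candidate $a$ turns $y_k$ and an independent random seed $\omega_k$ into a PDF, whose convolution with the fastkernel tables gives the predictions

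$$
T_{ka}=g_a(y_k,\omega_k)\in\mathbb R^n. \tag{2}
$$

We require only that $g_a$ be measurable. Hadronic data, sum rules, positivity penalties, local minima and discontinuous stopping rules are thus all covered. The theory need not be able to reproduce $\mu$.

An *ensemble* is a set of weights $\theta_{ka}\ge0$ with $\sum_a\theta_{ka}=1$ for each $k$. It is *plain* if all weights are 0 or 1, which is the case for the ensembles of Refs. [1–4]. With $\langle F\rangle_\theta=N^{-1}\sum_{k,a}\theta_{ka}F_{ka}$, we define

$$
\bar T_\theta=\langle T\rangle_\theta,\qquad
\varphi_\theta^2=\big\langle\|T-\bar T_\theta\|^2\big\rangle_\theta,\qquad
L(\theta)=\|\bar T_\theta-\mu\|^2 . \tag{3}
$$

Up to normalization, $\varphi_\theta$ is the usual estimator of the PDF uncertainty in data space [5]. The *true loss* $L$ is the $\chi^2$ of the central prediction with respect to the truth. It is what we aim to minimize, and it is normally accessible only in a closure test.

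The existing scans rank configurations by the $\chi^2$ of excluded data [1,2], by a version of it that includes PDF uncertainties [3], or by the corresponding log-likelihood [4]. Each fit is stopped on its own validation set.

### 2.2 A new methodological approach

To each data replica we associate its reflection $y-\epsilon_k$, whose noise is $\xi_k=z-\epsilon_k$. The vectors $z-\epsilon_k$ and $z+\epsilon_k$ are jointly Gaussian and uncorrelated. Hence

$$
\xi_k\sim\mathcal N(0,2I_n)\ \text{ is independent of }\ (y_k,\omega_k). \tag{4}
$$

Each replica therefore already has a test set that covers every data point, whatever the correlations in $C$. Our figure of merit is

$$
X(\theta)=\|\bar T_\theta-y\|^2+2\langle\epsilon\cdot T\rangle_\theta . \tag{5}
$$

Up to a term independent of $\theta$, it is the average $\chi^2$ of the fits with respect to their reflected replicas, minus $\varphi_\theta^2$. The second term in Eq. (5) measures how much of the artificial noise has been learnt. Inserting $y=\mu+z$ gives

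$$
X(\theta)-L(\theta)=\|z\|^2+2z\cdot\mu-2\langle\xi\cdot T\rangle_\theta . \tag{6}
$$

The ingredients of Eq. (5) are known. Property (4) underlies data fission [6] and the coupled bootstrap [7]. The second term is a covariance penalty [8], and the subtraction of $\varphi^2$ is the ambiguity decomposition [9]. For one fixed candidate and $N\to\infty$, $X$ becomes Stein's risk estimate for the smoothed fit, as shown by Liu, Panigrahi and Soloff [10]. A related diagnostic, built on validation pseudodata, is the NNPDF overfitting metric [11].

An unbiased score does not by itself justify minimizing it. Guarantees for selection by Stein's estimate are available for affine [12] and Lipschitz [13] estimators, while ensemble weights for arbitrary learners have been certified using excluded points [14]. Our contribution is a guarantee for the replica average that needs neither regularity nor excluded points.

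### 2.3 A new selection framework

A reflected replica is independent of its own fit but not of the ensemble, and there are $M^N$ plain ensembles to choose from. Nevertheless the price of the choice depends only on $\ln M$. For $0<\delta<1$, define

$$
d(\theta,\theta')^2=\frac1N\sum_{k,a,b}\theta_{ka}\theta'_{kb}\|T_{ka}-T_{kb}\|^2,
\qquad w=4\sqrt{\ln(eM^2/\delta)} . \tag{7}
$$

Both quantities are observable.

**Theorem 1.** *For every $\mu$, $n$ and $N$, with probability at least $1-\delta$, all pairs of ensembles simultaneously satisfy*

$$
\Big|\,[L(\theta)-L(\theta')]-[X(\theta)-X(\theta')]\,\Big|\le w\,d(\theta,\theta'). \tag{8}
$$

*Proof.* Write $\xi_k\cdot(T_{ka}-T_{kb})=\sqrt2\,G_{kab}\|T_{ka}-T_{kb}\|$, with $G_{kab}=0$ if the norm vanishes. By Eq. (4), conditionally on $(y_k,\omega_k)$, each $G_{kab}$ is either standard normal or zero.

Let $G_k=\max_{a,b}|G_{kab}|$. A standard normal variable $G$ obeys $\Pr(G^2>t)\le e^{-t/2}$, so $\Pr(G_k^2>t)\le M^2e^{-t/2}$. With $t_0=2\ln(M^2/\delta)$,

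$$
\mathbb E\,(G_k^2-t_0)_+\le\int_{t_0}^\infty M^2e^{-t/2}\,dt=2\delta .
$$

By Markov's inequality, $N^{-1}\sum_k(G_k^2-t_0)_+\le2$ with probability at least $1-\delta$. This step needs no independence between the $G_k$. On this event,

$$
\frac1N\sum_kG_k^2\le t_0+2=\frac{w^2}{8}. \tag{9}
$$

By Eq. (6), the left-hand side of Eq. (8) equals

$$
\frac2N\Big|\sum_{k,a,b}\theta_{ka}\theta'_{kb}\,\xi_k\cdot(T_{ka}-T_{kb})\Big|
\le\frac{2\sqrt2}{N}\sum_{k,a,b}\theta_{ka}\theta'_{kb}\,G_k\|T_{ka}-T_{kb}\| .
$$

The weights $\theta_{ka}\theta'_{kb}/N$ sum to one. The Cauchy–Schwarz inequality and Eq. (9) then bound this by $w\,d(\theta,\theta')$. The event (9) does not involve $\theta$ or $\theta'$. ∎

### 2.4 Setup: data and theory

We assume that $C$ and the candidate list are fixed in advance. This includes the $t_0$ predictions and the preprocessing ranges. Replicas must be drawn from the untruncated Gaussian, and a candidate may access the data only through $y_k$. Three further features of real fits can be accommodated.

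*Adaptive scans.* The event (9) concerns every candidate in the list, whether or not it is ever trained. The theorem therefore holds for any Bayesian search over a fixed grid, with $M$ counting grid points and stopping choices.

*Post-fit vetoes.* Suppose that a data-dependent subset of at least $rN$ replicas is retained, with $r$ fixed. Replace $\delta$ by $r\delta$ in $t_0$ and $w$. Markov's inequality now gives $N^{-1}\sum_k(G_k^2-t_0)_+\le2r$ with probability at least $1-\delta$. Equation (9), and hence Eq. (8), then holds with averages taken over any such subset.

*Hidden correlations.* Suppose that $y=\mu+\zeta+z$, where $\zeta$ is an unmodelled shift, of any distribution, independent of the other random variables. Conditionally on $\zeta$, the theorem applies with true value $\mu+\zeta$. Returning to $\mu$ changes a loss difference by $2\zeta\cdot(\bar T_\theta-\bar T_{\theta'})$, and $\|\bar T_\theta-\bar T_{\theta'}\|\le d(\theta,\theta')$ by Jensen's inequality. Thus Eq. (8) holds with $w+2\|\zeta\|$ in place of $w$.

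### 2.5 Performance benchmark

Table 1 counts the fits needed per hyperparameter trial. Our scores use predictions that are already computed during training, and one run supplies all its stopping epochs. For $K=4$ and $N=100$, the scan of Section 3.2 needs 2 fits per trial instead of 400. Each of them uses the whole dataset, so it is somewhat more expensive than a fit with one fold removed.

| Method | Fits per trial | Data withheld | Target of the score | Bound on $L$ |
|---|---|---|---|---|
| Ref. [1] | 1 | validation, test set | single fit | none given |
| Ref. [2] | $K$ | validation, fold | single fit | none given |
| Refs. [3,4] | $KN$ | validation, fold | ensemble | none given |
| Theorem 2 | $N$ | none | ensemble | any algorithm |
| Theorem 3 | 2 | none | infinite ensemble | under Eq. (15) |

*Table 1. Operation counts, not measured timings.*

## 3 Hyperparameter tuning

Let $\Theta$ be a nonempty closed set of admissible ensembles, and let $\theta^0\in\Theta$ be a plain reference ensemble. Both may depend on the data and on all the fits in any way. In particular, $\theta^0$ may be the output of any of the methods of Refs. [1–4], provided its fits are among the candidates. We define two rules:

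$$
\hat\theta\in\arg\min_{\theta\in\Theta}U(\theta),\qquad U(\theta)=X(\theta)-X(\theta^0)+w\,d(\theta,\theta^0), \tag{10}
$$

$$
\tilde\theta\in\arg\min_{\theta\in\Theta}\big[X(\theta)+2w\psi_\theta\big],\qquad \psi_\theta=\sqrt{\varphi_\theta^2+w^2}. \tag{11}
$$

The first follows the principle of high-confidence improvement over a baseline [15]. The second exploits the curvature of the loss, in the spirit of $Q$-aggregation [16].

**Theorem 2.** *On the event of Theorem 1 the following hold for all $\theta\in\Theta$.*

*(a) The first rule does not lose to the reference, and it competes with every ensemble:*

$$
L(\hat\theta)-L(\theta^0)\le U(\hat\theta)\le0,\qquad
L(\hat\theta)\le L(\theta)+2w\,d(\theta,\theta^0). \tag{12}
$$

*(b) If $\Theta$ is convex, the second rule satisfies*

$$
L(\tilde\theta)\le L(\theta)+4w\,\varphi_\theta+9w^2 . \tag{13}
$$

*Proof.* (a) Equation (8) gives

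$$
L(\theta)-L(\theta^0)\le U(\theta)\le L(\theta)-L(\theta^0)+2w\,d(\theta,\theta^0)
$$

for every $\theta$. Since $\theta^0$ is plain, $U(\theta^0)=0$. Both claims now follow because $\hat\theta$ minimizes $U$.

(b) Let $h=\|\bar T_{\tilde\theta}-\bar T_\theta\|$. Decompose

$$
T_{ka}-T_{kb}=(T_{ka}-\bar T_{\tilde\theta})+(\bar T_{\tilde\theta}-\bar T_\theta)+(\bar T_\theta-T_{kb}).
$$

Minkowski's inequality, with weights $\tilde\theta_{ka}\theta_{kb}/N$, gives

$$
d(\tilde\theta,\theta)\le\varphi_{\tilde\theta}+h+\varphi_\theta\le\psi_{\tilde\theta}+h+\psi_\theta . \tag{14}
$$

The midpoint $\theta_m=(\tilde\theta+\theta)/2$ belongs to $\Theta$, and it obeys

$$
X(\theta_m)=\tfrac12X(\tilde\theta)+\tfrac12X(\theta)-\tfrac14h^2,\qquad
\psi_{\theta_m}^2=\tfrac12\psi_{\tilde\theta}^2+\tfrac12\psi_\theta^2+\tfrac14h^2 .
$$

Hence $\psi_{\theta_m}\le(\psi_{\tilde\theta}+\psi_\theta)/\sqrt2+h/2$. Comparing $\tilde\theta$ with $\theta_m$ in Eq. (11), we find

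$$
X(\tilde\theta)-X(\theta)\le-\tfrac12h^2+2wh+2\sqrt2\,w\psi_\theta-(4-2\sqrt2)\,w\psi_{\tilde\theta}.
$$

Equations (8) and (14) then yield

$$
L(\tilde\theta)-L(\theta)\le\big(3wh-\tfrac12h^2\big)+(1+2\sqrt2)\,w\psi_\theta-(3-2\sqrt2)\,w\psi_{\tilde\theta}.
$$

The first bracket is at most $9w^2/2$, and the last term is negative. Using $\psi_\theta\le\varphi_\theta+w$ and $1+2\sqrt2<4$ gives Eq. (13). ∎

The number $-U(\hat\theta)$ is a lower confidence bound on the gain in true $\chi^2$, computed from real data. The remainder in Eq. (13) involves neither the number of data points nor the bias of the fits. The competitor $\theta$ may choose hyperparameters and stopping epochs replica by replica, with knowledge of $\mu$. It therefore covers every other metric applied to the same candidates.

### 3.1 Uncertainties and implementation

A better central value should not be obtained by discarding PDF uncertainty. For any function $\mathcal O$ of the PDFs, including one in an extrapolation region, $\mathrm{Var}_\theta\,\mathcal O=\langle\mathcal O^2\rangle_\theta-\langle\mathcal O\rangle_\theta^2$ is concave in $\theta$. Given any list of such quantities, the set

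$$
\Theta=\{\theta:\ \mathrm{Var}_\theta\,\mathcal O_i\ge\mathrm{Var}_{\theta^0}\,\mathcal O_i\ \text{ for all } i\}
$$

is thus closed and convex, and it contains $\theta^0$. With this choice none of the listed uncertainties decreases. If the list includes the $n$ components of $T$, then on the event of Theorem 1 the bias-to-variance ratio $L/\varphi^2$ of $\hat\theta$ is at most that of the reference.

Neither rule requires further training. For the optimization we write

$$
w\,d=\inf_{\gamma>0}\Big(\gamma d^2+\frac{w^2}{4\gamma}\Big),\qquad
2w\psi=\min_{0<\gamma\le1}\Big(\gamma\psi^2+\frac{w^2}{\gamma}\Big).
$$

The function $d(\theta,\theta^0)^2$ is linear in $\theta$. The function $X+\gamma\psi^2$ equals $(1-\gamma)\|\bar T_\theta\|^2$ plus an affine function of $\theta$. For convex $\Theta$, each rule is therefore a one-parameter family of convex problems.

The weighted ensemble can be used directly. Alternatively, one may draw one candidate per replica, independently and with probabilities $\theta_{ka}$. This adds at most $\varphi_\theta^2/N$ to the loss on average, and Eq. (8) applies to the drawn ensemble as well.

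### 3.2 The scan: two fits per trial

Theorem 2 needs an ensemble for every configuration considered. We now show how to preselect configurations much more cheaply.

Let $m_a=\mathbb E[T_{1a}\mid y]$ be the central prediction of an infinite ensemble, and let $L_a^\infty=\|m_a-\mu\|^2$. In this subsection only, we assume that for a known $\kappa$

$$
\mathbb E\big[e^{\lambda\cdot(T_{1a}-m_a)}\,\big|\,y\big]\le e^{\kappa\|\lambda\|^2/2}\qquad\text{for all } a \text{ and all }\lambda\in\mathbb R^n. \tag{15}
$$

This requires that in every direction of data space the replicas fluctuate no more than a Gaussian with $\sqrt\kappa$ times the data uncertainty. It holds, for example, if $T_{1a}$ is a $\sqrt\kappa$-Lipschitz function of standard normal variables that generate the replica and the seed [17, Theorem 5.5].

From replicas 1 and 2 we compute

$$
H_a=(T_{1a}-y)\cdot(T_{2a}-y)+\epsilon_1\cdot T_{1a}+\epsilon_2\cdot T_{2a},\qquad
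\Delta_a=\|T_{1a}-T_{2a}\| .
$$

The conditional mean of $\Delta_a^2$ given $y$ is twice the squared spread of the infinite ensemble. The idea of inferring the risk of a large ensemble from pairs of members was used by Du et al. [18] for subsampled ensembles, with out-of-bag points.

**Theorem 3.** *Assume Eq. (15), and let $x=\ln(10M/\delta)$ and $v=(4+2\sqrt{2\kappa})\sqrt x$. Let $\hat a$ minimize $H_a+v\Delta_a$ over the candidates visited by any search. With probability at least $1-\delta$, every visited $a$ satisfies*

$$
L^\infty_{\hat a}\le L_a^\infty+v\big(2\sqrt{L_a^\infty}+3\Delta_a\big)+3v^2 . \tag{16}
$$

*Proof.* Fix $a$, and set $B=m_a-\mu$, $\ell_a=\|B\|$ and $u_i=T_{ia}-m_a$. Expanding the definition of $H_a$ gives

$$
H_a-H_0-\ell_a^2=u_1\cdot u_2+B\cdot(u_1+u_2)-\sum_{i=1}^2\xi_i\cdot(B+u_i), \tag{17}
$$

where $H_0=\|z\|^2+(\epsilon_1+\epsilon_2)\cdot\mu$ does not depend on $a$.

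Put $\tau=\sqrt{2\kappa x}$ and $\sigma=2\sqrt x$, so that $v=2(\tau+\sigma)$. For $i=1,2$ consider the inequalities

$$
|u_1\cdot u_2|\le\tau\|u_i\|,\qquad |B\cdot u_i|\le\tau\ell_a,\qquad |\xi_i\cdot(B+u_i)|\le\sigma\|B+u_i\| .
$$

Given $y$, the vector $B$ is fixed and $u_1,u_2$ are independent. By Eq. (15) and the Chernoff bound, each inequality of the first two types fails with probability at most $2e^{-x}$. Since $B+u_i=T_{ia}-\mu$, Eq. (4) shows that each one of the third type fails with probability at most $e^{-x}$. They therefore all hold, for all $M$ candidates, with probability at least $1-10Me^{-x}=1-\delta$.

On this event,

$$
\|u_1\|^2=u_1\cdot(u_1-u_2)+u_1\cdot u_2\le\|u_1\|(\Delta_a+\tau),
$$

and likewise for $u_2$. Thus $\|u_i\|\le\Delta_a+\tau$. Using $\tau\le v/2$, Eq. (17) gives

$$
|H_a-H_0-\ell_a^2|\le v(\ell_a+\Delta_a)+\tfrac12v^2 .
$$

We apply this bound to $\hat a$ and to $a$. The definition of $\hat a$ then implies

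$$
\ell_{\hat a}^2-v\ell_{\hat a}\le\ell_a^2+v\ell_a+2v\Delta_a+v^2 . \tag{18}
$$

It follows that $(\ell_{\hat a}-v/2)^2\le(\ell_a+v/2)^2+(\Delta_a+v)^2$, so that $\ell_{\hat a}\le\ell_a+\Delta_a+2v$. Substituting this into the term $v\ell_{\hat a}$ of Eq. (18) proves Eq. (16). ∎

The second fit cannot be dispensed with.

**Proposition 1.** *For any rule that sees only the data, the data replicas and one output per candidate, there is a problem with $M=2$ and $\kappa=1$ on which the expected excess in $L^\infty$ is at least $(n-\sqrt n)/2$. On these problems the remainder in Eq. (16), for the better candidate, has mean $O(\sqrt n)$ at fixed $\delta$.*

*Proof.* Take $\mu=0$. One candidate returns a fresh $\mathcal N(0,I_n)$ vector at each run, so it has $L^\infty=0$ and $\mathbb E\Delta^2=2n$. The other always returns the same vector $\eta$, drawn once from $\mathcal N(0,I_n)$, so it has $L^\infty=\|\eta\|^2$. Label the two at random.

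The two observed outputs are independent of the labelling. The rule therefore picks the second candidate with conditional probability $1/2$. Its expected excess is at least $\frac12\mathbb E\min(Q,Q')$, where $Q$ and $Q'$ are independent $\chi^2_n$ variables. Finally,

$$
\mathbb E\min(Q,Q')=n-\tfrac12\mathbb E|Q-Q'|\ge n-\sqrt n .
$$

Some value of $\eta$ and some labelling attain this average. ∎

In practice one would scan with Theorem 3, train $N$ replicas for a shortlist, and then apply Theorem 2. If Eq. (15) fails, the shortlist may be poor, but the final comparison with the reference remains valid.

## 4 Results

### 4.1 Linearized fits

Theorem 2 shows that the first rule does not lose to the reference. We now show that it can gain a finite fraction of the loss. We use a simple instance of the linearized training regime studied for PDFs in Ref. [19].

There are $p$ PDF modes with coefficients $c_i$. Each is measured by $q$ data points with prediction $c_i/\sqrt q$. The true coefficients $c^*$ satisfy $\|c^*\|^2=pS$ with $S>0$. Each replica is initialized at an independent $c_k^0\sim\mathcal N(0,S_0I_p)$ and trained by gradient flow.

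The reference $\theta^0$ follows the standard procedure. For each mode and replica it trains on a random subset of $fq$ points, with $0<f<1$, and it stops at the minimum of the validation $\chi^2$. We set $\nu=2/f$. The other candidates train on all points, and stop after covering a fraction $\alpha\in\{0,1/J,\dots,1-1/J\}$ of the path to the minimum. We let $\Theta$ contain all ensembles and take $\delta=1/p$.

**Proposition 2.** *As $p\to\infty$ with all other parameters fixed, up to terms that vanish in probability,*

$$
\frac{L(\theta^0)}p\ge\frac{S}{S+1}\left[1+\frac{\big(S_0-(\nu-1)S\big)^2}{S\,(S+S_0+\nu)^2}\right], \tag{19}
$$

$$
\frac{L(\hat\theta)}p\le\frac S{S+1}+\frac{S+1}{J^2}+\frac{S_0+1}{N}. \tag{20}
$$

*If $S_0<(\nu-1)S$, Eq. (19) also holds for every choice of patience and maximum training length, even one that depends on the replica and on the data.*

*Proof.* Let $r_k\in\mathbb R^p$ collect the averages of the training pseudodata of each mode, multiplied by $\sqrt q$. Define $r_k'$ in the same way for the validation points. The training $\chi^2$ is $f\|c-r_k\|^2$ plus a constant, so the flow follows

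$$
c_k=(1-\alpha_k)\,c_k^0+\alpha_k\,r_k,
$$

with $\alpha_k$ increasing from 0 to 1.

The components of $\eta_k=r_k-c^*$ are independent across modes, centred, and of variance $\nu$. For $k\ne l$ their covariance is $q\cdot f^2q/(fq)^2=1$, because two training sets share $f^2q$ points on average. By the law of large numbers,

$$
\eta_k\cdot\eta_l/p\to1+(\nu-1)\delta_{kl},\qquad c_k^0\cdot c_l^0/p\to S_0\,\delta_{kl},
$$

while the mixed products of $c^*$, $c_k^0$ and $\eta_l$ are $o(p)$. Let $\bar\alpha$ be the average of the $\alpha_k$. Uniformly in $\alpha_1,\dots,\alpha_N\in[0,1]$,

$$
\frac Lp\to R(\bar\alpha)+\frac1{N^2}\sum_k\big[(1-\alpha_k)^2S_0+\alpha_k^2(\nu-1)\big], \tag{21}
$$

where

$$
R(\alpha)=(1-\alpha)^2S+\alpha^2=\frac S{S+1}+(S+1)(\alpha-\alpha_*)^2,\qquad \alpha_*=\frac S{S+1}.
$$

The validation noise of a replica is independent of its training noise. The validation $\chi^2$ is a convex parabola in $\alpha_k$, with minimum at

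$$
\frac{(r_k'-c_k^0)\cdot(r_k-c_k^0)}{\|r_k-c_k^0\|^2}\to\alpha_v=\frac{S+S_0}{S+S_0+\nu}.
$$

The right-hand side of Eq. (19) is $R(\alpha_v)$, which proves that bound.

If $S_0<(\nu-1)S$, then $\alpha_v<\alpha_*$. A rule that returns the best validation point seen so far has $\alpha_k\le\alpha_v+o(1)$ for any patience and training length. Hence $R(\bar\alpha)\ge R(\alpha_v)-o(1)$.

For fits to all points, Eq. (21) holds with $\nu=2$. Let $\theta$ use the grid value nearest to $\alpha_*$ for every replica. Its loss obeys the bound (20). Since $d(\theta,\theta^0)^2=O(p)$ in probability and $w=O(\sqrt{\ln p})$, Eq. (12) transfers this bound to $\hat\theta$. ∎

For large $N$ and $J$, the bracket in Eq. (19) is a lower bound on the improvement factor. At $S_0=0$ and $S=\nu$ it equals $(\nu+1)^2/4\nu$. This is $25/16$ for a training fraction of $1/2$, and $121/96$ for the fraction $3/4$ used in Ref. [2]. In these cases no scan over patience and training length can close the gap, whatever its metric. For fixed $S_0>0$ the factor diverges as $S\to0$. In that regime validation stopping overfits, although a suitable cap on the training length would cure it.

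The gap arises because validation stopping optimizes single replicas, whereas part of their error cancels in the average. This mechanism is known for other ensembles [20,21].

### 4.2 General fits

Finally we show that the remainders in Theorem 2 cannot be improved in general by more than a constant factor. The construction adapts the classical lower bound for convex aggregation [22,23].

**Theorem 4.** *Let $q>16$, $1\le s\le q$, $M=sq+1$, $n\ge sq$ and $\beta^2=\ln(q/16)$. For any $N$ there are $M$ candidates and a reference $\theta^0$ with the following property. For every estimator $\hat\mu$ there are a truth $\mu$ and an ensemble $\theta$, with $\varphi_\theta\le d(\theta,\theta^0)=s\beta$, such that with probability at least $1/2$*

$$
\|\hat\mu-\mu\|^2\ge L(\theta)+\tfrac14\beta\,d(\theta,\theta^0). \tag{22}
$$

Here $\beta^2\ge\frac12\ln(M-1)-\ln16$. At fixed $\delta$ and large $q$, $\beta$ is thus of the order of $w$, and Eq. (22) matches both Eq. (12) and Eq. (13). The estimator may know the candidates and perform any number of fits.

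*Proof.* Arrange $sq$ coordinates in $s$ blocks of size $q$, with unit vectors $e_{ij}$. The candidates are the constant vectors $s\beta e_{ij}$ and the zero vector, which is the reference.

Take $\mu=\beta\sum_ie_{ij_i}$, with the $j_i$ independent and uniform. Let $\theta$ give weight $1/s$ to each of the candidates $s\beta e_{ij_i}$. Then $L(\theta)=0$ and $\varphi_\theta\le d(\theta,\theta^0)=s\beta$.

Let $\hat\jmath_i$ be the position of a largest entry of $\hat\mu$ in block $i$. If $\hat\jmath_i\ne j_i$, this block contributes at least

$$
\min_{t\le t'}\big[(\beta-t)^2+t'^2\big]=\beta^2/2
$$

to $\|\hat\mu-\mu\|^2$.

The other blocks, the replica fluctuations and the seeds carry no information on $j_i$. Let $\Lambda_j=e^{\beta y_{ij}-\beta^2/2}$ be the likelihood ratios with respect to pure noise, and let $\mathbb E_0$ be the expectation under pure noise. Then

$$
\Pr(\hat\jmath_i=j_i)\le\frac1q\,\mathbb E_0\max_j\Lambda_j\le\frac1q\Big(\sum_j\mathbb E_0\Lambda_j^2\Big)^{1/2}=\sqrt{\frac{e^{\beta^2}}q}=\frac14 .
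$$

By Markov's inequality, at least $s/2$ blocks are wrong with probability at least $1/2$. In that case $\|\hat\mu-\mu\|^2\ge s\beta^2/4$. Since this holds on average over the $j_i$, it holds for some choice of them. ∎

## 5 Conclusions

We have shown that the fluctuations used to generate PDF replicas also suffice to select hyperparameters, stopping epochs and ensemble weights. Compared with the strategy of Ref. [1] and its successors [2–4], the method withholds no data and has a finite-sample guarantee of optimal order for arbitrary training algorithms. It can also certify an improvement over the ensembles that those methods produce. Under a tail condition, it reduces the scan from $KN$ fits per trial to two.

These results have three limitations. First, they concern the central prediction for the fitted observables, whereas $K$-folding also probes the prediction of excluded datasets. We can prevent uncertainties from shrinking, but we do not prove that they are faithful or that extrapolation improves. Second, the constants are worst-case values. For instance, $w\simeq22$ for $M=10^6$ and $\delta=0.05$, so with present datasets only sizeable differences may be certifiable. Third, we have not performed a fit. The size of the gain in a global determination remains to be measured in closure tests, where $L$ is known.
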